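\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\T}{\mathsf T^1}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Gimc}{\mathcal G^{\mathrm{imc}}}
\newcommand{\s}{\mathscr S}
\newcommand{\A}{\mathscr A}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sv}{\mathsf v}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Horocycle orbit closures in $\Z$-covers]{Horocycle orbit closures in $\Z$-covers via a distance estimate}
\author{Claude}
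\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Farre, Landesberg and Minsky, of horocycle orbit closures in $\Z$-covers of closed hyperbolic surfaces. The theory of chain proximality behind the original argument is replaced by one estimate for distances along the stretch lamination, obtained by averaging Lipschitz functions. The dichotomy for Hausdorff dimension and the fine structure of the recurrence semigroup follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hedlund \cite{Hed} proved that every horocycle on a closed hyperbolic surface is dense. On a geometrically infinite surface, a criterion of Eberlein and Dal'bo \cite{Eb,Dal} still decides which horocycles are dense, but the closures of the others can be wild; see \cite{DFLM}.

Infinite cyclic covers of closed surfaces lie between these extremes. Farre, Landesberg and Minsky linked their horocycle flows to a maximally stretched lamination in \cite{FLM1}, and determined all orbit closures in \cite{FLM2}. The heart of \cite{FLM2} is the fact that vectors at equal height on one weak component of the lamination have the same orbit closure. It is proved there by developing a dynamical relation called chain proximality.

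Here we prove their classification by a shorter route, with three features.
\begin{itemize}
\item \emph{A distance estimate:} far apart points of a weak component are joined by paths that waste almost no length. The proof is the same for every type of lamination, and it replaces chain proximality.
\item \emph{Closed geodesics:} the estimate produces closed geodesics of small positive slack, and these account for the ray in the recurrence semigroup.
\item \emph{One identity:} all statements about depth come from a relation $\sP'=\sP^2$ for a matrix of closed subsets of $\R$.
\end{itemize}

\subsection{Main results}
Let $\Sigma_0$ be a closed oriented hyperbolic surface and $\Sigma\to\Sigma_0$ a connected $\Z$-cover, with Fuchsian groups $\Gamma\lhd\Gamma_0<G=\mathrm{PSL}_2(\R)$. Let $\theta$ generate the deck group. On $\T\Sigma=G/\Gamma$ we have the left actions of the geodesic flow $A=\{a_t\}$ and of the stable and unstable horocycle flows $N$ and $U$.

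A vector $x$ is \emph{quasi-minimizing} if $t-d(x,a_tx)$ is bounded above for $t\geq0$. Let $\Q$ be the set of such vectors. By \cite{Eb,Dal}, $Nx$ is dense in $\T\Sigma$ exactly when $x\notin\Q$. Let $\Xi\subset\partial\HH$ be the set of endpoints of lifts of quasi-minimizing rays. As in \cite[\S7.4]{FLM2}, a point $\xi\in\Xi$ is \emph{Garnett} if no ray ending at $\xi$ projects to a distance minimizing ray in $\Sigma$.

Let $c>0$ be the largest number for which some $1$-Lipschitz function $\tau:\Sigma\to\R$ satisfies $\tau\circ\theta=\tau+c$. Such functions are called \emph{tight}. The set on which all of them are maximally stretched is a geodesic lamination $\lambda$, covering a lamination $\lambda_0\subset\Sigma_0$ (see \S\ref{sec:tight}).

Theorems \ref{thm:dich}, \ref{thm:class} and \ref{thm:shift} below are due to Farre, Landesberg and Minsky \cite{FLM2}; our contribution is the proof.

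\begin{theorem}\label{thm:dich}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\lambda_0$ is a multi-curve. Then each $\overline{Nx}$ with $x\in\Q$ consists of countably many horocycles and has Hausdorff dimension $1$. The set $\Xi$ is countable and has no Garnett points.
\item $\lambda_0$ has an infinite leaf. Then each $\overline{Nx}$ with $x\in\Q$ has Hausdorff dimension $2$ and contains $a_tx$ for all large $t$. The set $\Xi$ has Hausdorff dimension $0$ and contains uncountably many Garnett points.
\end{enumerate}
\end{theorem}

\begin{cor}
Every $N$-orbit closure in $\T\Sigma$ has Hausdorff dimension $1$, $2$ or $3$.
\end{cor}

\subsection*{Slack}
Fix a tight $\tau$ that is maximally stretched only on $\lambda$, and orient the leaves so that $\tau$ increases. Functions on $\Sigma$ are also regarded as functions on $\T\Sigma$. The \emph{slack} of the geodesic arc from $x$ to $a_Lx$, where $L\ge0$, is
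\[
L-\bigl(\tau(a_Lx)-\tau(x)\bigr)\geq0 .
\]
Slack is additive, so it extends to rays and lines with values in $[0,\infty]$. We denote it by $\s$. Put
\[
\beta(x)=\lim_{t\to\infty}\bigl(\tau(a_tx)-t\bigr),\qquad \Q_+=\{x:\beta(x)>-\infty\}.
\]
Then $\Q=\Q_+\sqcup\Q_-$, where $\Q_-$ is defined in the same way from $-\tau$. By symmetry it suffices to study $\Q_+$.

\subsection*{The slack graph}
Two points of $\lambda$ lie in the same \emph{weak component} if, for every $\ep>0$, they are joined by a finite chain in $\lambda$ with steps shorter than $\ep$. We will see that there are finitely many weak components $\mu_1,\dots,\mu_m$, and that the ray of each $x\in\Q_+$ approaches exactly one of them, $\mu_{\sv(x)}$. We call $\sv(x)$ the \emph{mark} of $x$.

Choose $x_i$ positively tangent to $\mu_i$ with $\tau(x_i)=0$, and define the closed \emph{shift sets}
\[
\sZ_{ij}=\{s\in\R: a_sx_i\in\overline{Nx_j}\}.
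\]
The \emph{slack graph} $\G$ has vertices $1,\dots,m$. Its set $\A_{ij}$ of edges from $i$ to $j$ consists of the geodesic lines backward asymptotic to $Ax_i$ and forward asymptotic to $Ax_j$. This set is countable and nonempty, since the edges are obtained by joining endpoints of lifts of $Ax_i$ and $Ax_j$. Let $\Hom_\G(i,j)$ be the set of finite directed paths from $i$ to $j$. The slack of a path is the sum of the slacks of its edges.

\begin{theorem}\label{thm:class}
For $x\in\Q_+$ and all $i,j$,
\[
\overline{Nx}=\{z\in\Q_+:\beta(z)-\beta(x)\in\sZ_{\sv(z)\sv(x)}\},
\qquad
\sZ_{ij}=\overline{\s(\Hom_\G(i,j))}.
\]
Two vectors of $\Q_+$ have the same orbit closure if and only if they have the same mark and the same value of $\beta$. Up to the action of $A$, there are exactly $2m+1$ orbit closures in $\T\Sigma$.
\end{theorem}

Call $\mu_i$, or the vertex $i$, \emph{periodic} if $\mu_i$ is a single leaf. These components are the lifts of the isolated closed leaves of $\lambda_0$. Let $\Gimc$ be the subgraph spanned by the periodic vertices. Let $\rho_{ij}\in[0,\infty]$ be the infimum of the slacks of paths from $i$ to $j$ that visit a non-periodic vertex, possibly as an endpoint.

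Write $X'$ for the set of non-isolated points of $X\subset\R$, and $X^{(r)}$ for the $r$-th iterate of this operation. The set $X$ has \emph{finite depth} if some $X^{(r)}$ is empty. It has \emph{depth $\omega$} if none is empty but their intersection is.

\begin{theorem}\label{thm:shift}
For all $i,j$,
\[
\sZ_{ij}=\s(\Hom_{\Gimc}(i,j))\cup[\rho_{ij},\infty).
\]
For $r\geq1$, a number $s<\rho_{ij}$ lies in $\sZ_{ij}^{(r)}$ if and only if it is the slack of a path from $i$ to $j$ in $\Gimc$ with at least $r+1$ edges of positive slack. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $\lambda_0$ is a multi-curve, then $\sZ_{ij}=\s(\Hom_\G(i,j))$ is countable and has depth $\omega$;
\item otherwise $\rho_{ij}<\infty$, and $\sZ_{ij}\cap[0,\rho_{ij})$ is countable and has finite depth.
\end{enumerate}
\end{theorem}

\subsection{About the proof}
The new ingredient is the following statement, which does not mention horocycles.

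\begin{theorem}\label{thm:dist}
Let $\mu$ be a weak component and $p\in\mu$. Then
\[
d(p,q)-\bigl(\tau(q)-\tau(p)\bigr)\longrightarrow0\qquad\text{as } q\in\mu,\ \tau(q)\to+\infty .
\]
\end{theorem}

The function of $q$ in this statement is non-increasing along leaves. Averaging its deck translates produces a tight function, and this forces some limit of the translates to be constant on each leaf. A Lipschitz function that is constant on leaves takes only a null set of values on $\lambda$, so it is constant on each weak component.

The last step is the Sard-type argument used in Aubry--Mather theory to show that the quotient Aubry set is totally disconnected; see Mather \cite{Mat}, Sorrentino \cite{Sor} and Fathi--Figalli--Rifford \cite{FFR}. The fact that $\lambda$ has zero transverse length is also essential in \cite{FLM2}.

Theorem \ref{thm:dist} takes the place of \cite[\S\S5--6]{FLM2}. We need no invariant measures, recurrence in product systems, horocyclic foliation, or separate treatment of minimal and isolated leaves. Chain recurrence of $\lambda_0$ is not used either. Because the theorem supplies a single geodesic arc in place of a long pseudo-orbit, the estimate for broken geodesics in \cite[Lemma 3.5]{FLM2} gives way to one matrix product.

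Slack, the function $\beta$ and the slack graph all come from \cite{FLM1,FLM2}, and we point out further borrowed ideas where they occur. No result of those papers is assumed. Besides the density criterion, we quote only the facts (T), (L1) and (L2) below. We do not treat the examples or the higher-dimensional results of \cite{FLM2}, and we prove nothing about chain proximality itself.

\subsection{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:slack} collect background and elementary properties of slack. Theorem \ref{thm:dist} is proved in \S\ref{sec:dist}. In \S\ref{sec:structure} we deduce Theorems \ref{thm:class}, \ref{thm:shift} and \ref{thm:dich}, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Give $G$ a right-invariant metric for which $\T\Sigma\to\Sigma$ is $1$-Lipschitz. Deck transformations are isometries and commute with the left action of $G$. Write
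\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
n(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}\in N,\quad
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\in U,
\]
so that $a_{-t}u(b)a_t=u(e^{-t}b)$. If $g\in G$ has first row $\pm(g_1,g_2)$ with $g_1\neq0$, then
\begin{equation}\label{eq:bruhat}
g\in N\,a_r\,u(g_2/g_1),\qquad r=2\log|g_1|.
\end{equation}

\subsection{Tight functions and the stretch lamination}\label{sec:tight}
We use the following theorem of Gu\'eritaud and Kassel.
\begin{enumerate}
\item[(T)] There is a nonempty geodesic lamination $\lambda_0\subset\Sigma_0$, with preimage $\lambda\subset\Sigma$, such that every tight function varies at unit speed along every leaf of $\lambda$. Some tight function $\tau$ has local Lipschitz constant less than $1$ at every point outside $\lambda$.
\end{enumerate}
This is \cite[Theorem 1.3]{GK} for the representation of $\Gamma_0$ in which $\theta$ translates by $2c$ along a geodesic line; one composes with the projection to that line and divides by $2$. Two tight functions differ by a bounded function, so all of them increase along the oriented leaves.

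We also use two classical facts about geodesic laminations on closed surfaces.
\begin{enumerate}
\item[(L1)] The pairs of endpoints of lifted leaves form a set of Hausdorff dimension zero \cite{BS}. In particular, a geodesic arc transverse to $\lambda$ meets it in a set of zero length.
\item[(L2)] The metric completion of $\Sigma_0\smallsetminus\lambda_0$ is the union of a compact set and finitely many spikes \cite[Chapter 4]{CB}. In particular, there is $\ep_0>0$ such that any geodesic arc shorter than $\ep_0$ that meets $\lambda$ exactly in its two endpoints joins asymptotic leaves.
\end{enumerate}
By (T) and (L1), a nondegenerate geodesic arc has zero slack if and only if it runs along a leaf in the positive direction.

For a union of leaves $\mu$, let $\vec\mu\subset\T\Sigma$ be its set of positive unit tangent vectors. The map $\lambda\to\vec\lambda$ is uniformly continuous, because $\lambda_0$ is compact. The level sets of $\tau$ are compact and of bounded diameter, and every leaf meets all of them. Hence there is a constant $C$ such that
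\begin{equation}\label{eq:coarse}
|\tau(p)-\tau(q)|\leq d(p,q)\leq|\tau(p)-\tau(q)|+C\qquad(p,q\in\Sigma).
\end{equation}
This gives the decomposition $\Q=\Q_+\sqcup\Q_-$.

\subsection{Weak components}

\begin{lemma}\label{lem:weak}
Distinct weak components are at distance at least $\ep_0$. There are finitely many of them, and each is a closed union of leaves.
\end{lemma}

\begin{proof}
Asymptotic leaves lie in the same weak component. Let $I$ be a geodesic arc shorter than $\ep_0$ with endpoints in $\lambda$, and let $\ep>0$. Only finitely many components of $I\smallsetminus\lambda$ have length at least $\ep$. By (L2), the two endpoints of each are joined by a chain in $\lambda$ with steps shorter than $\ep$. The rest of $I$ can be crossed by such steps inside $I\cap\lambda$. So the endpoints of $I$ lie in one weak component. Finiteness follows, since every weak component meets the compact set $\tau^{-1}(0)$.
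\end{proof}

Thus chains with small steps stay in one weak component, and our definition agrees with that of \cite{FLM2}. Fix a positive power $\Theta$ of $\theta$ that preserves every weak component, and write $\tau\circ\Theta=\tau+\kappa$.

If $\mu_i$ is periodic, then $\Theta x_i=a_\kappa x_i$, so $\mu_i$ covers a closed leaf. Conversely, $\lambda_0$ has finitely many closed leaves, and they lift to finitely many lines in $\Sigma$ at positive distance from each other. So a component is non-periodic exactly when it contains a lift of an infinite leaf. In particular, $\lambda_0$ is a multi-curve if and only if all components are periodic.

Fix $0<\ep_1<\ep_0/2$ such that distinct lifts to $\HH$ of closed leaves of $\lambda_0$ are more than $2\ep_1$ apart. A geodesic ray that stays within $\ep_1$ of a periodic component follows a single lift of it, and so is asymptotic to it. A line that stays within $\ep_1$ of a periodic component coincides with it.

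\section{Slack of paths}\label{sec:slack}

The function $\beta$ is a decreasing limit of continuous functions, so it is upper semicontinuous. It is $N$-invariant, and $\beta(a_tx)=\beta(x)+t$. Consequently
\begin{equation}\label{eq:horoball}
\beta\geq\beta(x)\quad\text{on }\overline{Nx}.
\end{equation}
Its analogue for the past, $\beta^*(x)=\lim_{t\to\infty}(-\tau(a_{-t}x)-t)$, is $U$-invariant. We have
\begin{equation}\label{eq:slack}
\s(Ax)=-\beta(x)-\beta^*(x),\qquad\text{and}\qquad \beta=\tau=-\beta^*\ \text{ on }\vec\lambda .
\end{equation}

The next observation is \cite[Lemma 3.2]{FLM2}.

\begin{lemma}\label{lem:small}
For every $\ep>0$ there is $\eta>0$ such that all tangent vectors to a geodesic arc of length at least $1$ and slack less than $\eta$ lie within $\ep$ of $\vec\lambda$.
\end{lemma}

\begin{proof}
It suffices to treat arcs of length $1$. Modulo $\theta$ these form a compact space, on which slack is continuous and vanishes only for arcs tangent to $\vec\lambda$.
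\end{proof}

If $x\in\Q_+$, the slack of the ray from $a_tx$ tends to $0$ as $t\to\infty$. By Lemmas \ref{lem:weak} and \ref{lem:small}, $d(a_tx,\vec\mu_i)\to0$ for a unique $i$. This defines the mark $\sv(x)=i$, which is $AN$-invariant.

Let $\delta$ be the constant of Lemma \ref{lem:small} for $\ep=\ep_1$. Any half-line or line containing a point at distance at least $\ep_1$ from $\lambda$ has slack at least $\delta$. By the choice of $\ep_1$,
\begin{equation}\label{eq:gap}
\parbox{0.82\textwidth}{every edge in $\A_{ij}$ has slack at least $\delta$ if $i\neq j$; if $i$ is periodic, the same holds for every edge in $\A_{ii}$ other than $Ax_i$.}
\end{equation}

The following form of the local product structure turns geodesic arcs into points on horocycles.

\begin{lemma}\label{lem:connect}
Suppose that $L_k\geq0$, $d(w_k,y_k)\to0$ and $d(a_{L_k}w_k,z_k)\to0$. Then there are $u_k\to e$ in $U$ and $r_k\to0$ in $\R$ such that $u_ky_k\in Na_{r_k-L_k}z_k$ for large $k$.
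\end{lemma}

\begin{proof}
Write $w_k=g_ky_k$ and $z_k=h_ka_{L_k}w_k$ with $g_k,h_k\to e$. Since $L_k\geq0$, the first row of $h_ka_{L_k}g_k$ is $\pm e^{L_k/2}(1+o(1),o(1))$. By \eqref{eq:bruhat}, $z_k\in Na_{L_k-r_k}u_ky_k$ with $r_k\to0$ and $u_k\to e$. As $A$ normalizes $N$, this is the claim.
\end{proof}

\section{Distances along a weak component}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Put $f(q)=d(p,q)-\tau(q)+\tau(p)\geq0$ and $f_n=f\circ\theta^n$ for $n\geq0$. The function $\tau+f_n$ differs from $d(p,\theta^n(\cdot))$ by a constant, so it is $1$-Lipschitz. Hence $f_n$ is $2$-Lipschitz and non-increasing along leaves. By \eqref{eq:coarse}, the sequence $(f_n)$ is bounded at each point.

\medskip\noindent
\emph{Step 1: some limit of the $f_n$ is constant on every leaf.}
Choose a dense sequence $(y_i)_{i\ge1}$ in $\vec\lambda$ and set
\[
D(h)=\sum_{i\geq1}2^{-i}\bigl(h(y_i)-h(a_1y_i)\bigr).
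\]
This linear functional is continuous under pointwise convergence of $2$-Lipschitz functions, and $D(f_n)\geq0$.

By Arzel\`a--Ascoli, a subsequence of the averages $(f_0+\dots+f_{n-1})/n$ converges to a function $\bar f$. It is $\theta$-invariant, and $\tau+\bar f$ is $1$-Lipschitz. So $\tau+\bar f$ is tight. By (T), $\bar f$ is constant on leaves, whence $D(\bar f)=0$. Therefore $\liminf D(f_n)=0$.

Choose $n_k\to\infty$ such that $D(f_{n_k})\to0$, the $f_{n_k}$ converge locally uniformly to a function $g$, and the weak component $\nu=\theta^{-n_k}\mu$ does not depend on $k$. Then $g$ is non-increasing along leaves and $D(g)=0$, so every term of $D(g)$ vanishes. By density, $g(y)=g(a_1y)$ for all $y\in\vec\lambda$. Thus $g$ is constant on every leaf.

\medskip\noindent
\emph{Step 2: $g$ is constant on $\nu$.}
The compact set $K=\nu\cap\tau^{-1}(0)$ meets every leaf of $\nu$, so $g(\nu)=g(K)$ is compact. Since $g$ is Lipschitz and $\nu$ is a weak component, any two points of $g(\nu)$ are joined by chains in $g(\nu)$ with arbitrarily small steps. Hence $g(\nu)$ is an interval.

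Now take countably many geodesic arcs transverse to $\lambda$ that together meet every leaf. By (L1), each meets $\lambda$ in a set of zero length, which $g$ maps to a null set. These null sets cover $g(\nu)$, so the interval is a single point.

\medskip\noindent
\emph{Step 3: the constant is zero.}
The function $f$ vanishes on the positive half-leaf issuing from $p$. For large $k$, this half-leaf meets $\theta^{n_k}K=\mu\cap\tau^{-1}(n_kc)$. So $f_{n_k}$ has a zero on $K$, and therefore so does $g$. By Step 2, $g=0$ on $K$. Since $f$ is non-increasing along leaves,
\[
\sup\{f(q):q\in\mu,\ \tau(q)\geq n_kc\}=\max_K f_{n_k}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Structure of horocycle orbit closures}\label{sec:structure}

\subsection{Reduction to the vertices}
The next proof ends by pulling back along the geodesic flow, as in the proximality criterion \cite[Corollary 8.3]{FLM1}.

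\begin{prop}\label{prop:reduce}
If $x,z\in\Q_+$ have the same mark and $\beta(x)=\beta(z)$, then $\overline{Nx}=\overline{Nz}$.
\end{prop}

\begin{proof}
Let $\mu$ be the weak component that both rays approach. Let $p_k\in\mu$ be a point nearest to the basepoint of $a_kz$. By Theorem \ref{thm:dist}, we can choose $t_k\geq2k$ with the following property: if $q_k\in\mu$ is a point nearest to the basepoint of $a_{t_k}x$, then a shortest arc from $p_k$ to $q_k$ has slack less than $1/k$. Let this arc run from $w_k$ to $a_{L_k}w_k$. Since $\beta(x)=\beta(z)$,
\[
L_k=\tau(q_k)-\tau(p_k)+o(1)=t_k-k+o(1).
\]
By Lemma \ref{lem:small} and uniform continuity of $\lambda\to\vec\lambda$, both $w_k$ and $a_kz$ are within $o(1)$ of the vector of $\vec\lambda$ at $p_k$. In the same way, $d(a_{L_k}w_k,a_{t_k}x)\to0$. Lemma \ref{lem:connect} now gives $u_k\to e$ and $r_k\to0$ with $u_ka_kz\in Na_{k+r_k}x$. Thus
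\[
a_{-r_k}(a_{-k}u_ka_k)z\in Nx ,
\]
and these points converge to $z$. So $z\in\overline{Nx}$, and by symmetry $x\in\overline{Nz}$.
\end{proof}

\subsection{Arcs and shifts}
If $a_sx_i\in\overline{Nx_l}$ and $a_tx_l\in\overline{Nx_j}$, then $a_{s+t}x_i\in\overline{Na_tx_l}\subset\overline{Nx_j}$. That is,
\begin{equation}\label{eq:add}
\sZ_{il}+\sZ_{lj}\subset\sZ_{ij}.
\end{equation}
The equivalence of (1) and (2) below was obtained in \cite[\S6]{FLM2} from chain proximality. Condition (3) is the one we will use to produce shifts.

\begin{prop}\label{prop:arcs}
For $s\in\R$ the following are equivalent:
\begin{enumerate}
\item $s\in\sZ_{ij}$;
\item $s\in\overline{\s(\A_{ij})}$;
\item $s$ is the limit of the slacks of a sequence of geodesic arcs whose initial vectors approach $\vec\mu_i$ and whose terminal vectors approach $\vec\mu_j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). There are $g_k\to e$ with $g_ka_sx_i\in Nx_j$. By \eqref{eq:bruhat}, $g_k\in Na_{r_k}u_k$ with $r_k\to0$ and $u_k\in U$. The vector $w_k=a_{r_k}u_ka_sx_i$ lies in $Nx_j\cap Ua_{s+r_k}x_i$. So $Aw_k\in\A_{ij}$, and its slack is $s+r_k$ by \eqref{eq:slack}.

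(2)$\Rightarrow$(3). Take long subarcs of the edges.

(3)$\Rightarrow$(1). Let the arcs run from $w_k$ to $a_{L_k}w_k$. Choose $y_k\in\vec\mu_i$ and $z_k\in\vec\mu_j$ within $o(1)$ of these two vectors. After translating by powers of $\Theta$ and passing to a subsequence, $y_k\to y\in\vec\mu_i$. Lemma \ref{lem:connect} gives $y_k'\to y$ with $y_k'\in Na_{r_k-L_k}z_k$ and $r_k\to0$. Then $y_k'$ has mark $j$, and
\[
\beta(y_k')=\tau(z_k)-L_k+r_k\longrightarrow\tau(y)-s .
\]
By Proposition \ref{prop:reduce}, $a_{-\beta(y_k')}y_k'\in\overline{Nx_j}$. In the limit, $a_{s-\tau(y)}y\in\overline{Nx_j}$. This vector has mark $i$ and $\beta$-value $s$, so Proposition \ref{prop:reduce} gives $a_sx_i\in\overline{Nx_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $x\in\Q_+$ have mark $j$. By \eqref{eq:horoball}, $\overline{Nx}\subset\Q_+$. Let $z\in\Q_+$ have mark $i$. By Proposition \ref{prop:reduce}, $z\in\overline{Nx}$ if and only if $a_{\beta(z)}x_i\in a_{\beta(x)}\overline{Nx_j}$, which means that $\beta(z)-\beta(x)\in\sZ_{ij}$. The formula for $\sZ_{ij}$ follows from Proposition \ref{prop:arcs} and \eqref{eq:add}.

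If $\overline{Nx}=\overline{Nz}$, then $\beta(x)=\beta(z)$ by \eqref{eq:horoball}. So $0\in\sZ_{ij}$, and $i=j$ by Proposition \ref{prop:arcs} and \eqref{eq:gap}. The converse is Proposition \ref{prop:reduce}. Hence, up to $A$, there are $m$ orbit closures in $\Q_+$. Replacing $(\tau,\theta)$ by $(-\tau,\theta^{-1})$ gives $m$ more in $\Q_-$, and the only other one is $\T\Sigma$.
\end{proof}

\subsection{Rays of shifts}

\begin{prop}\label{prop:ray}
If $i$ is not periodic, then $\sZ_{ii}=[0,\infty)$.
\end{prop}

\begin{proof}
Choose $p\in\mu_i$ on a lift of an infinite leaf. By Theorem \ref{thm:dist}, $D_k:=d(p,\Theta^kp)=k\kappa+o(1)$. Lift a shortest arc from $p$ to $\Theta^kp$ to an arc in $\HH$ from $\tilde p$ to $\gamma_k\tilde p$, where $\gamma_k\in\Gamma_0$ induces $\Theta^k$. The translation length $\ell_k$ of $\gamma_k$ satisfies $k\kappa\leq\ell_k\leq D_k$. The distance $R_k$ from $\tilde p$ to the axis of $\gamma_k$ is given by
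\[
\cosh R_k=\frac{\sinh(D_k/2)}{\sinh(\ell_k/2)},
\]
so $R_k\to0$. Projecting the axes, we obtain vectors $w_k\in\T\Sigma$ with $a_{\ell_k}w_k=\Theta^kw_k$ whose basepoints tend to $p$.

One period of $Aw_k$ has slack $s_k=\ell_k-k\kappa\to0$, so $w_k$ approaches $\vec\mu_i$ by Lemma \ref{lem:small}. Moreover $s_k>0$ for large $k$. Otherwise $Aw_k$ would cover a closed leaf, whereas $p$ is at positive distance from the lifts of the closed leaves.

Given $s>0$, follow $Aw_k$ for $\lfloor s/s_k\rfloor$ periods. The slacks of these arcs tend to $s$, and both ends approach $\vec\mu_i$. By Proposition \ref{prop:arcs}, $s\in\sZ_{ii}$.
\end{proof}

By Theorem \ref{thm:class}, $\rho_{ij}$ is the least value of $\min\sZ_{il}+\min\sZ_{lj}$ over non-periodic $l$. It is finite exactly when $\lambda_0$ has an infinite leaf. Applying \eqref{eq:add} to $\sZ_{il}+\sZ_{ll}+\sZ_{lj}$ gives
\begin{equation}\label{eq:ray}
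[\rho_{ij},\infty)\subset\sZ_{ij}.
\end{equation}

\subsection{Depth}
Let $\sP_{ij}$ be the closure of the set of \emph{positive} slacks of edges in $\A_{ij}$. Propositions \ref{prop:arcs} and \ref{prop:ray} and \eqref{eq:gap} give the following.
\begin{itemize}
\item $\sP_{ij}=\sZ_{ij}$, except that $\sP_{ii}=\sZ_{ii}\smallsetminus\{0\}$ for periodic $i$.
\item $\sP_{ij}\subset[\delta,\infty)$ unless $i=j$ is non-periodic.
\end{itemize}
All these sets are nonempty: for periodic $i$, a line joining two different lifts of $\mu_i$ is an edge other than $Ax_i$. Multiply matrices of sets by the rule $(XY)_{ij}=\bigcup_l(X_{il}+Y_{lj})$, and take inclusions and derived sets entry by entry. Then $\sP^2\subset\sP$ by \eqref{eq:add}.

The first half of the next proof is a one-step version of the geometric limit chains of \cite[\S4]{FLM2}. The second half is the ``no miracles'' computation from the same section.

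\begin{lemma}\label{lem:square}
$\sP'=\sP^2$.
\end{lemma}

\begin{proof}
If $i$ or $j$ is not periodic, then $\sP_{ij}$ is a closed half-line by Proposition \ref{prop:ray} and \eqref{eq:add}, and both $\sP'_{ij}$ and $(\sP^2)_{ij}$ equal $\sP_{ij}$. So assume that $i$ and $j$ are periodic.

\medskip\noindent
\emph{Cutting an edge.}
Let $s\in\sP'_{ij}$, and choose edges $Aw_k\in\A_{ij}$ with distinct positive slacks tending to $s$. The times at which $Aw_k$ is at distance at least $\ep_1$ from $\mu_i\cup\mu_j$ form a nonempty compact set. Choose $w_k$ so that its convex hull is $[0,L_k]$. The line stays within $\ep_1$ of $\mu_i$ before time $0$, and within $\ep_1$ of $\mu_j$ after time $L_k$. At times $0$ and $L_k$ its distance from $\lambda$ is $\ep_1$.

We claim that $L_k\to\infty$. Use $\Gamma_0$ to lift the $w_k$ into a fixed compact subset of $\T\HH$. Each lifted line is determined by the two lifts of closed leaves that it follows before time $0$ and after time $L_k$. If $L_k$ were bounded along a subsequence, these lifts would meet a fixed compact set. There would then be only finitely many possible lines, contradicting the distinctness of the slacks.

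The slacks are bounded, so there are intervals $[t_k,t_k+1]\subset[0,L_k]$ whose slack tends to $0$. By Lemma \ref{lem:small}, along a subsequence $a_{t_k}w_k$ approaches some $\vec\mu_l$. Cut $Aw_k$ at time $t_k$. Each half-line contains a point at distance $\ep_1$ from $\lambda$, so it has slack at least $\delta$. Along a further subsequence the two slacks converge to $s_1,s_2\geq\delta$, with $s_1+s_2=s$. Truncating the half-lines and applying Proposition \ref{prop:arcs}, we get $s_1\in\sP_{il}$ and $s_2\in\sP_{lj}$.

\medskip\noindent
\emph{Joining two edges.}
We show that $\sP_{il}+\sP_{lj}\subset\sP'_{ij}$. If $l$ is not periodic, the left side is a half-line in $\sP_{ij}$, and the claim is clear. Let $l$ be periodic. Since $\sP'_{ij}$ is closed, it suffices to show that it contains $s_1+s_2$ whenever $s_1,s_2>0$ are the slacks of edges in $\A_{il}$ and $\A_{lj}$.

These edges have the form $An(b)x_l$ and $Au(b')x_l$ with $b,b'\neq0$. Put $b_k=e^{-k\kappa}b'$. Since $\Theta x_l=a_\kappa x_l$, the line $Au(b_k)x_l$ is the $\Theta^k$-translate of the second edge. It therefore lies in $\A_{lj}$ and has slack $s_2$. The first row of $u(b_k)n(-b)$ is $(1-bb_k,b_k)$. By \eqref{eq:bruhat}, for large $k$ there is $u_k\in U$ such that $w_k=u_kn(b)x_l$ satisfies
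\[
u(b_k)x_l\in Na_{r_k}w_k,\qquad r_k=2\log|1-bb_k| .
\]
Thus $Aw_k\in\A_{ij}$. By \eqref{eq:slack},
\[
\beta^*(w_k)=\beta^*(n(b)x_l)=-s_1,\qquad \beta(w_k)+r_k=\beta(u(b_k)x_l)=-s_2 .
\]
So $\s(Aw_k)=s_1+s_2+r_k$. As $r_k\to0$ and $r_k\neq0$ for large $k$, we conclude that $s_1+s_2\in\sP'_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
For closed $X,Y\subset[0,\infty)$, the sum $X+Y$ is closed and $(X+Y)'=(X'+Y)\cup(X+Y')$, as one sees by passing to convergent subsequences of summands. Also, taking derived sets commutes with finite unions. Lemma \ref{lem:square} and induction now give $(\sP^r)'=\sP^{r+1}$. Since $\sZ_{ij}$ and $\sP_{ij}$ differ at most by an isolated point,
\begin{equation}\label{eq:derived}
\sZ_{ij}^{(r)}=(\sP^{r+1})_{ij}\qquad(r\geq1).
\end{equation}

Let $r\geq1$ and $s\in(\sP^r)_{ij}$ with $s<\rho_{ij}$. Consider all expressions
\[
s=s_1+\dots+s_n,\qquad s_k\in\sP_{l_{k-1}l_k},\quad l_0=i,\quad l_n=j .
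\]
There is one with $n=r$. In any such expression, every $l_k$ is periodic because $s<\rho_{ij}$. Hence all $s_k\geq\delta$, and $n\leq s/\delta$. Take $n$ maximal. By Lemma \ref{lem:square}, each $s_k$ is then isolated in $\sP_{l_{k-1}l_k}$, and so is the slack of an edge. Therefore $s$ is the slack of a path in $\Gimc$ with at least $r$ edges of positive slack.

Conversely, the slack of any such path lies in $(\sP^r)_{ij}$, since its edges of zero slack are loops and $\sP^2\subset\sP$. Together with \eqref{eq:derived}, this describes $\sZ_{ij}^{(r)}$ below $\rho_{ij}$. The case $r=1$ and \eqref{eq:ray} give the formula for $\sZ_{ij}$; the value $0\in\sZ_{ii}$, for periodic $i$, is the slack of the loop $Ax_i$.

Finally, $\G$ has countably many paths, and the part of $\sZ_{ij}^{(r)}$ below $\rho_{ij}$ lies in $[(r+1)\delta,\infty)$. This proves (b). In case (a) we have $\rho_{ij}=\infty$, and the sets \eqref{eq:derived} are nonempty with empty intersection.
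\end{proof}

\subsection{Dichotomy}
The following is \cite[Corollary 1.5]{FLM1}. For completeness we deduce it from (L1), by a covering argument in the manner of Bowen \cite{Bow}.

\begin{lemma}\label{lem:dim}
The set $\Xi$ has Hausdorff dimension $0$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and $o\in\HH$. Choose $R$ so that the open balls $B_\gamma=B(\gamma o,R)$, $\gamma\in\Gamma_0$, cover $\HH$, and write $|\gamma|=d(o,\gamma o)$. Let $K$ be the compact set of vectors based in $\overline{B_e}$ and tangent to lifted leaves, in either direction. By (L1), their endpoints can be covered by finitely many arcs whose visual lengths $r$ have $\sum r^\alpha$ as small as we like.

The rays from $\overline{B_e}$ into an arc of length $r$ each meet one of boundedly many balls $B_\gamma$ with $|\gamma|\geq\log(1/r)-O(1)$. So there is a finite set $\Phi\subset\Gamma_0$ with
\[
\sigma:=\sum_{\gamma\in\Phi}e^{-\alpha(|\gamma|-2R)}<1
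\]
such that the ray of every vector in $K$ meets some $B_\gamma$ with $\gamma\in\Phi$. This is an open condition. By compactness, it holds for all vectors based in $\overline{B_e}$ that are close enough to being tangent to a lifted leaf.

A quasi-minimizing ray is eventually that close, by Lemma \ref{lem:small}. So, after removing an initial segment and applying an element of $\Gamma_0$, its lift passes successively through $B_e,B_{\gamma_1},B_{\gamma_1\gamma_2},\dots$ with all $\gamma_k\in\Phi$. The $k$-th step takes time at least $|\gamma_k|-2R>0$. Given $\gamma_1,\dots,\gamma_n$, the endpoint is thus confined to a set of diameter $O\bigl(\prod_{k\leq n}e^{-(|\gamma_k|-2R)}\bigr)$. The $\alpha$-th powers of these diameters sum to $O(\sigma^n)$, which tends to $0$. Since $\Gamma_0$ is countable, $\dim\Xi\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
By symmetry we consider only vectors in $\Q_+$.

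(a) All weak components are periodic, so each $z\in\Q_+$ is asymptotic to the leaf $Ax_{\sv(z)}$. Hence $z\in Na_{\beta(z)}x_{\sv(z)}$. By Theorems \ref{thm:class} and \ref{thm:shift}, every orbit closure in $\Q_+$ is a countable union of horocycles. Every point of $\Xi$ is an endpoint of one of the countably many lifted leaves, and leaves are distance minimizing.

(b) Let $x\in\Q_+$ have mark $j$. By Theorem \ref{thm:class} and \eqref{eq:ray}, $\overline{Nx}$ contains $Na_tx$ for all $t\geq\rho_{jj}$, so its dimension is at least $2$. On the other hand, it lies in $\Q$. Recording the endpoint and the basepoint of a vector identifies the lift of $\Q$ with $\Xi\times\HH$, which has dimension $2$ by Lemma \ref{lem:dim}.

It remains to find the Garnett points. Take a non-periodic $i$, and let $F$ be the closed subset of the space $N\backslash G$ of horocycles in $\HH$ that corresponds to $\overline{Nx_i}$. It is the closure of one $\Gamma$-orbit, so the set $F_0$ of horocycles whose $\Gamma$-orbit is dense in $F$ is residual in $F$. By Theorem \ref{thm:class}, $\beta=0$ on $F_0$, so distinct elements of $F_0$ have distinct centers, all in $\Xi$. By Proposition \ref{prop:ray}, $a_tF\subset F$ for $t\geq0$. In particular $F$ has no isolated points, and its residual subsets are uncountable.

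Let $b_h$ be the Busemann function on $\HH$ that vanishes on the horocycle $h$ and increases toward its center. For a closed ball $B\subset\HH$, consider the closed set
\[
E_B=\{h\in F:\text{for some }p\in B,\ b_h(p)\geq b_{h'}(p)\text{ for all }h'\in F\}.
\]
If $h\in F$ and $t>0$, then $b_{a_th}=b_h-t$, so $a_th\notin E_B$. Thus $E_B$ is nowhere dense in $F$. Exhausting $\HH$ by balls, we find uncountably many $h\in F_0$ that lie in no $E_B$.

The center of such an $h$ is a Garnett point. Indeed, suppose that the ray from some $p$ to this center projected to a distance minimizing ray. Then $b_h(\gamma p)\leq b_h(p)$ for all $\gamma\in\Gamma$. Since the orbit of $h$ is dense in $F$, this would put $h$ in $E_B$ for any ball $B$ containing $p$.
\end{proof}

\begin{thebibliography}{DFLM25}

\bibitem[BS85]{BS} J.~S. Birman and C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

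\bibitem[Bow73]{Bow} R.~Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem[CB88]{CB} A.~J. Casson and S.~A. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge Univ. Press, 1988.

\bibitem[Dal00]{Dal} F.~Dal'bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier \textbf{50} (2000), 981--993.

\bibitem[DFLM25]{DFLM} F.~Dal'bo, J.~Farre, O.~Landesberg and Y.~Minsky, \emph{Weaving geodesics and new phenomena in horocyclic dynamics}, arXiv:2510.24609.

\bibitem[Ebe77]{Eb} P.~Eberlein, \emph{Horocycle flows on certain surfaces without conjugate points}, Trans. Amer. Math. Soc. \textbf{233} (1977), 1--36.

\bibitem[FFR09]{FFR} A.~Fathi, A.~Figalli and L.~Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. \textbf{62} (2009), 445--500.

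\bibitem[FLM23]{FLM1} J.~Farre, O.~Landesberg and Y.~Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem[FLM24]{FLM2} J.~Farre, O.~Landesberg and Y.~Minsky, \emph{Classification of horocycle orbit closures in $\Z$-covers}, arXiv:2409.10004.

\bibitem[GK17]{GK} F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem[Hed36]{Hed} G.~A. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. \textbf{2} (1936), 530--542.

\bibitem[Mat03]{Mat} J.~N. Mather, \emph{Total disconnectedness of the quotient Aubry set in low dimensions}, Comm. Pure Appl. Math. \textbf{56} (2003), 1178--1183.

\bibitem[Sor08]{Sor} A.~Sorrentino, \emph{On the total disconnectedness of the quotient Aubry set}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 267--290.

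\end{thebibliography}

\end{document}
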